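\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bmu}{{\boldsymbol\mu}}

\begin{document}

\title[Steady state of inhomogeneous TAZRP]
{Steady state of inhomogeneous multispecies\\
totally asymmetric zero range process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
The inhomogeneous $n$-species totally asymmetric zero range process
($n$-iTAZRP) is a Markov process on a ring with one hopping rate for each
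species. Kuniba, Maruyama and Okado expressed its steady state as a matrix
product and as a weighted count of multiline states. Their derivation rests on
a quadratic operator relation checked by a long case analysis. We give a short
and complete proof of both formulae. The auxiliary Fock space is regarded as
one more site of the process, holding infinitely many particles of species $n$.
Stationarity then follows by cutting two piles of particles in the two possible
orders and comparing the results.

\section{Introduction}\label{sec:intro}

Steady states of multispecies particle systems on a ring can often be built by
adding one species at a time. For the totally asymmetric simple exclusion
process (TASEP) this is the queueing construction of Ferrari and Martin
\cite{FM}, which was put in matrix product form in \cite{EFM,AAMP}. Its
extension to species dependent rates was conjectured by Ayyer and Linusson
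\cite{AL} and proved by Arita and Mallick \cite{AM}.

Kuniba, Maruyama and Okado \cite{KMO} found a zero range counterpart, the
$n$-iTAZRP, with arbitrary rates $w_1,\ldots,w_n$. They obtained a matrix
product formula \cite[Th.~3.1]{KMO} and a combinatorial formula
\cite[Th.~4.1]{KMO} for its steady state. Both depend on a generalized hat
relation \cite[Prop.~3.3]{KMO}, an identity on two adjacent sites that involves
a second family of operators. It was verified separately for the coefficient of
each monomial $w_iw_jw_k$, and the calculation was left out of \cite{KMO} on
account of its length.

Our aim is to prove the two formulae, for all $n$, all system sizes, all basic
sectors and all positive rates, without such a calculation. A jump of the
process cuts a sorted pile of particles in two and merges the upper part with
another pile. We observe that the operator in the matrix product does exactly
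the same to an infinite pile, with the jump rate as its weight. It is then
enough to compare two successive cuts made in the two possible orders. Each
order gives a sum over pairs of positions. The terms that occur in both sums
cancel, and the rest is a commutator, which disappears under the trace. The
argument treats all species and all rates at once, needs no hat operators, and
quotes nothing beyond the uniqueness of the stationary distribution of a finite
irreducible Markov chain.

We know of no earlier proof for general $w_1,\ldots,w_n$ other than that of
\cite{KMO}. The approaches through the multiline process \cite{KMO1}, the
tetrahedron equation \cite{KMO2} and the Zamolodchikov--Faddeev algebra
\cite{KO} cover the case $w_1=\cdots=w_n$ of the present model. In the zero
range processes of \cite{AMM,ANP,MS} the inhomogeneity is attached to sites
rather than to species.

Several ingredients below are borrowed. The induction on $n$ through an
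intertwining matrix is the scheme of \cite{AAMP,AM,KMO}, and telescoping in a
matrix product goes back to \cite{DEHP}. Fock vectors are read as queues in
\cite{EFM}, and as collections of lines in \cite{AM,KMO}. An auxiliary space
with infinitely many particles of one color is the basis of the queue vertex
models of Aggarwal, Nicoletti and Petrov \cite{ANP}. What is new here is the
exchange relation (\ref{exch}) and its proof, which replace the case analysis.

Section \ref{sec:taz} describes the process in terms of piles and cuts.
Section \ref{sec:mpf} proves the matrix product formula (Theorem \ref{th:P}),
and Section \ref{sec:comb} converts it into the combinatorial one
(Theorem \ref{th:W}). Section \ref{sec:d} contains closing comments.

We write $[1,n]=\{1,\ldots,n\}$, and $\theta(\cdot)$ equals $1$ or $0$
according as its argument holds or fails.

\section{$n$-$\mathrm{i}$TAZRP}\label{sec:taz}

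\subsection{Definition by piles and cuts}
Fix $w_1,\ldots,w_n>0$. A {\em pile} is a finite multiset $\beta$ with elements
in $[1,n]$. We write it from bottom to top as a word $\beta_1\cdots\beta_r$
with $\beta_1\le\cdots\le\beta_r$, and put $|\beta|=r$. Each letter is a
particle of that species. The multiplicity of $b$ in $\beta$ is $\beta^b$, the
union of multisets is denoted by $+$, and $\max\emptyset=0$.

To {\em cut} $\beta$ at position $k\in[1,r]$ is to separate it into the lower
part $\beta_1\cdots\beta_{k-1}$ and the upper part $\beta_k\cdots\beta_r$. This
cut has {\em weight} $w_{\beta_k}$. Set
\begin{equation}\label{cdef}
c(\delta,\rho)=w_{\min\rho}\,\theta(\max\delta\le\min\rho)
\quad(\rho\ne\emptyset),\qquad c(\delta,\emptyset)=0.
\end{equation}
A sum over $\delta+\rho=\beta$ with coefficient $c(\delta,\rho)$ is thus a
weighted sum over the cuts of $\beta$. Their total weight is
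$g(\beta)=w_{\beta_1}+\cdots+w_{\beta_r}$.

A configuration of the $n$-iTAZRP is an array of piles
$\bs=(\sigma_1,\ldots,\sigma_L)$ indexed by $\Z_L$. Every cut of every pile
occurs at a rate equal to its weight, and the upper part then joins the pile on
the left. For $L\ge2$ the Markov matrix is therefore
\begin{equation}\label{H}
H_n|\bs\rangle=\sum_{i\in\Z_L}\,\sum_{\delta+\rho=\sigma_{i+1}}
c(\delta,\rho)\,|\ldots,\sigma_i+\rho,\delta,\ldots\rangle
-\sum_{i\in\Z_L}g(\sigma_i)\,|\bs\rangle,
\end{equation}
where the displayed entries are those at sites $i$ and $i+1$. For $L=1$ nothing
moves and $H_n=0$.

\subsection{Steady state}
The configurations with $m_b$ particles of species $b$ for each $b$ form a
finite set $S({\bf m})$, called the sector ${\bf m}=(m_1,\ldots,m_n)$, which
the dynamics preserves. An absent species can be discarded, so as in \cite{KMO}
we fix a {\em basic} sector, meaning that all $m_b\ge1$. For $a\in[1,n]$ put
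\[
S_a=S(m_1,\ldots,m_a),\qquad \ell_a=m_1+\cdots+m_a,
\]
and let $H_a$ be the Markov matrix of the $a$-iTAZRP on $S_a$ with rates
$w_1,\ldots,w_a$.

The process is irreducible on $S_n$. Indeed, by moving whole piles one can
gather all particles at one site. To reach a prescribed configuration from
there, carry the pile to the destination of its lowest particle, leave that
particle behind, and continue in the same way with the rest. These moves are
allowed because no particle being carried is smaller than one left behind.
Hence $H_n$ has a one-dimensional kernel. A positive vector in it is called the
{\em steady state}, and its components are the (unnormalized) steady state
probabilities.

For one species, each configuration has $m_1$ outgoing and $m_1$ incoming
jumps, all of rate $w_1$. Thus
\begin{equation}\label{one}
H_1|\Omega\rangle=0,\qquad |\Omega\rangle=\sum_{\bs\in S_1}|\bs\rangle .
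\end{equation}
From now on $n\ge2$.

\section{Matrix product formula}\label{sec:mpf}

We first recall the operators of \cite{KMO}. On
$F=\bigoplus_{m\ge0}\C|m\rangle$ let ${\bf a}^\pm|m\rangle=|m\pm1\rangle$ with
$|{-1}\rangle=0$, and let ${\bf k}=|0\rangle\langle0|$ and
${\bf d}={\bf 1}-{\bf k}$. On $F^{\otimes n-1}$ put
\[
K_r={\bf k}^{\otimes r-1}\otimes{\bf d}\otimes{\bf 1}^{\otimes n-1-r}
\quad(1\le r<n),\qquad K_n={\bf k}^{\otimes n-1}.
\]
For a pile $\mu$ on $[1,n-1]$ and piles $\alpha,\sigma$ on $[1,n]$ define
\begin{align}
A^{(n)}_{\mu,\alpha}&=\Bigl(\bigotimes_{b=1}^{n-1}({\bf a}^+)^{\mu^b}\Bigr)
\Bigl(\sum_{r=1}^n\theta(\max\alpha\le r)\,w_rK_r\Bigr)
\Bigl(\bigotimes_{b=1}^{n-1}({\bf a}^-)^{\alpha^b}\Bigr),\label{A}\\
X_\sigma&=\sum A^{(2)}_{\mu^{(1)},\mu^{(2)}}\otimes
A^{(3)}_{\mu^{(2)},\mu^{(3)}}\otimes\cdots\otimes
A^{(n)}_{\mu^{(n-1)},\sigma},\label{X}
\end{align}
where $\mu^{(a)}$ runs over the piles on $[1,a]$ for $a\in[1,n-1]$. All matrix
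elements are nonnegative, so the sums defining products and traces of these
matrices may be rearranged freely.

\begin{theorem}[{\cite[Th.~3.1]{KMO}}]\label{th:P}
The numbers
\begin{equation}\label{P}
{\mathbb P}(\bs)=(w_2\cdots w_n)^{-1}\,
\Tr_{F^{\otimes n(n-1)/2}}(X_{\sigma_1}\cdots X_{\sigma_L})
\qquad(\bs\in S({\bf m}))
\end{equation}
are finite and positive, and they are the steady state probabilities of the
$n$-$\mathrm{iTAZRP}$ in the basic sector $S({\bf m})$.
\end{theorem}

That (\ref{P}) has the normalization prescribed in \cite{KMO} is part of
Theorem \ref{th:W}.

To prepare for the proof we rewrite (\ref{A}) in the language of Section
\ref{sec:taz}. A {\em queue} is an infinite pile
$q=1^{q^1}\cdots(n-1)^{q^{n-1}}n^\infty$, in which finitely many smaller
letters lie under infinitely many $n$'s. We label the basis of
$F^{\otimes n-1}$ by queues,
$|q\rangle=|q^1\rangle\otimes\cdots\otimes|q^{n-1}\rangle$. Cuts and
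(\ref{cdef}) make sense with a queue as the upper part. Adding letters $n$ to a
queue does not change it. Define
\[
P_\mu=\sum_q|q+\mu\rangle\langle q|,\qquad
C_\alpha=\sum_qc(\alpha,q)\,|q\rangle\langle\alpha+q| .
\]
Thus $P_\mu$ merges $\mu$ into the queue, and $P_\mu P_\nu=P_{\mu+\nu}$. The
operator $C_\alpha$ cuts $\alpha$ off the bottom of the queue if it can:
\begin{equation}\label{C}
C_\alpha|s_1s_2\cdots\rangle=\theta(\alpha=s_1\cdots s_{k-1})\,
w_{s_k}|s_ks_{k+1}\cdots\rangle,\qquad k=|\alpha|+1 .
\end{equation}
In particular $C_\emptyset|q\rangle=w_{\min q}|q\rangle$.

Now $K_r$ is the projection onto the queues with $\min q=r$. So the middle
factor of (\ref{A}) multiplies $|q\rangle$ by $c(\alpha,q)$. The left factor is
$P_\mu$ and the right one is $\sum_q|q\rangle\langle\alpha+q|$. Hence
\begin{equation}\label{APC}
A^{(n)}_{\mu,\alpha}=P_\mu C_\alpha .
\end{equation}

\begin{lemma}\label{le:tr}
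Let $Y$ be a product of operators $P_\mu$ and $C_\alpha$.
\begin{enumerate}
\item[(i)] $\Tr\,Y=0$ unless each letter $b<n$ occurs equally often in the
subscripts of the $P$'s and in those of the $C$'s.
\item[(ii)] If some factor $C_\alpha$ has $n\in\alpha$, then $\Tr\,Y$ is finite
and invariant under cyclic permutations of the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $Y$ changes $q^b$ by the difference of the two counts.
(ii) If $n\in\alpha$, then
$C_\alpha=w_n|n^\infty\rangle\langle\alpha+n^\infty|$, so
$\Tr(Y'C_\alpha Y'')=w_n\langle\alpha+n^\infty|Y''Y'|n^\infty\rangle$.
\end{proof}

The heart of the proof is the following description of two successive cuts.

\begin{proposition}[Two cuts]\label{pr:cut}
For piles $\alpha,\beta,\rho$ on $[1,n]$ and $\nu$ on $[1,n-1]$,
\begin{gather}
C_\rho C_\beta=c(\beta,\rho)\,C_{\beta+\rho}\qquad(\rho\ne\emptyset),
\label{assoc}\\
\sum_{\gamma+\rho=\alpha}C_\gamma P_\nu C_\rho
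-\sum_{\lambda+\rho=\nu}c(\lambda,\rho)\,P_\rho C_\alpha P_\lambda
=\bigl(C_\emptyset+g(\alpha)-g(\nu)\bigr)C_\alpha P_\nu .
\label{exch}
\end{gather}
\end{proposition}

\begin{proof}
Relation (\ref{assoc}) says that
$c(\rho,q)\,c(\beta,\rho+q)=c(\beta,\rho)\,c(\beta+\rho,q)$ for every queue
$q$. Both sides equal $w_{\min\rho}w_{\min q}$ if $\max\beta\le\min\rho$ and
$\max\rho\le\min q$, and both vanish otherwise.

To prove (\ref{exch}), apply it to a basis vector $|u\rangle$. Write the queue
$u+\nu$ as $s_1\le s_2\le\cdots$ and put $t_k=w_{s_k}$. Split the positions as
$\{1,2,\ldots\}=U\sqcup V$ so that the letters in $U$ form $u$ and those in $V$
form $\nu$, ties being broken in any fixed way. Given positions $i$ and $j$,
remove the letters at
\[
\{k\in U\mid k<i\}\cup\{k\in V\mid k<j\}.
\]
Let $e(i,j)$ be the basis vector of the remaining queue if the removed letters
form $\alpha$, and let $e(i,j)=0$ otherwise.

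The first sum in (\ref{exch}) cuts $u$ at some $i\in U$, merges the upper part
with $\nu$, and cuts the result at some $j$. The positions available for $j$
are all those $\ge i$ and those of $V$ below $i$. So the first sum gives
\begin{equation}\label{first}
\sum_{i\in U,\ j\ge i}t_it_j\,e(j,j)
+\sum_{i\in U,\ j\in V,\ j<i}t_it_j\,e(i,j).
\end{equation}
The second sum cuts $\nu$ at some $j\in V$, merges the lower part with $u$,
cuts the result at some $i$, and puts back the upper part of $\nu$. The
positions available for $i$ are all those $<j$ and those of $U$ above $j$. So
the second sum gives
\begin{equation}\label{second}
\sum_{j\in V,\ i<j}t_it_j\,e(i,i)
+\sum_{i\in U,\ j\in V,\ j<i}t_it_j\,e(i,j).
\end{equation}
Only finitely many terms are nonzero, and the last sums in (\ref{first}) and
(\ref{second}) are identical. Moreover $e(k,k)=0$ unless $k=|\alpha|+1$. With
this $k$, the difference of (\ref{first}) and (\ref{second}) is
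\[
\Bigl(\sum_{i\in U,\ i\le k}t_i-\sum_{j\in V,\ j>k}t_j\Bigr)t_k\,e(k,k)
=\bigl(t_1+\cdots+t_k-g(\nu)\bigr)\,t_k\,e(k,k).
\]
By (\ref{C}) we have $t_ke(k,k)=C_\alpha P_\nu|u\rangle$. When this vector is
nonzero, $t_1+\cdots+t_{k-1}=g(\alpha)$ and $C_\emptyset$ multiplies the vector
by $t_k$. This is (\ref{exch}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P}]
For $a\in[2,n]$ let $T_a$ be the matrix with entries
\[
T_a(\bs,\bmu)=\Tr\bigl(A^{(a)}_{\mu_1,\sigma_1}\cdots
A^{(a)}_{\mu_L,\sigma_L}\bigr)\qquad(\bs\in S_a,\ \bmu\in S_{a-1}).
\]
They are finite by Lemma \ref{le:tr}\,(ii) with $a$ in place of $n$, since
$m_a\ge1$. Substitute (\ref{X}) into (\ref{P}). By Lemma \ref{le:tr}\,(i), used
for $a=n,\ldots,2$ in turn, only intermediate configurations in
$S_{n-1},\ldots,S_1$ contribute. Thus
\begin{equation}\label{prod}
{\mathbb P}(\bs)=(w_2\cdots w_n)^{-1}\langle\bs|T_n\cdots T_2|\Omega\rangle,
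\end{equation}
which is finite. For $\bs\in S_n$ and $\bmu\in S_{n-1}$, (\ref{APC}) and
cyclicity give
\begin{equation}\label{TR}
T_n(\bs,\bmu)=\Tr(R_1\cdots R_L),\qquad R_i=C_{\sigma_i}P_{\mu_{i+1}} .
\end{equation}
If each $\mu_{i+1}$ is $\sigma_i$ with its letters $n$ deleted, then
$\langle n^\infty|R_i|n^\infty\rangle=w_n$ for all $i$. So every row of $T_n$,
and likewise of each $T_a$, has a positive entry. Hence ${\mathbb P}(\bs)>0$.

By (\ref{one}) and (\ref{prod}) it remains to show, for every $n\ge2$, that
\begin{equation}\label{int}
H_nT_n=T_nH_{n-1}.
\end{equation}
We may assume $L\ge2$. With $(\alpha,\nu)=(\sigma_i,\mu_{i+1})$ put
\[
R_i'=\sum_{\substack{\gamma+\rho=\alpha\\ \rho\ne\emptyset}}
C_\gamma P_\nu C_\rho-g(\alpha)R_i,\qquad
R_i''=\sum_{\lambda+\rho=\nu}c(\lambda,\rho)\,P_\rho C_\alpha P_\lambda
-g(\nu)R_i .
\]
A jump from site $i+1$ to site $i$ that {\em ends} in $\bs$ starts from the
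piles $(\gamma,\sigma_{i+1}+\rho)$, where $\gamma+\rho=\sigma_i$ and
$\rho\neq\emptyset$. Its rate is $c(\sigma_{i+1},\rho)$, and
$c(\sigma_{i+1},\rho)C_{\sigma_{i+1}+\rho}=C_\rho C_{\sigma_{i+1}}$ by
(\ref{assoc}). A jump between the same sites that {\em starts} from $\bmu$
leads to the piles $(\mu_i+\rho,\lambda)$, where $\lambda+\rho=\mu_{i+1}$. Its
rate is $c(\lambda,\rho)$, and $P_{\mu_i+\rho}=P_{\mu_i}P_\rho$. Including the
diagonal terms of (\ref{H}), we get
\begin{align*}
(H_nT_n)(\bs,\bmu)&=\sum_{i=1}^L\Tr(R_1\cdots R_i'\cdots R_L),\\
(T_nH_{n-1})(\bs,\bmu)&=\sum_{i=1}^L\Tr(R_1\cdots R_i''\cdots R_L).
\end{align*}
For $i=L$ in the first line and $i=1$ in the second, a factor has been moved
around the trace. Lemma \ref{le:tr}\,(ii) allows this, because in every product
the subscripts of the $C$'s contain all the particles of $\bs$.

Moving the term $\rho=\emptyset$ of the first sum in (\ref{exch}) to the right
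hand side turns that relation into
\begin{equation}\label{lax}
R_i'-R_i''=C_\emptyset R_i-R_iC_\emptyset .
\end{equation}
The difference of the two lines therefore telescopes to
$\Tr(C_\emptyset R_1\cdots R_L)-\Tr(R_1\cdots R_LC_\emptyset)=0$.
\end{proof}

\begin{example}
We illustrate (\ref{exch}) for $n=3$, $u=23^\infty$ and $\nu=1$, so that
$V=\{1\}$. For $\alpha=2$ both sums give $w_1w_3|13^\infty\rangle$, from
$(i,j)=(3,1)$. The right hand side vanishes because $123^\infty$ does not begin
with $2$. For $\alpha=12$ the first sum gives $(w_2+w_3)w_3|3^\infty\rangle$,
from $(i,j)=(2,3),(3,3)$, and the second gives $0$. The right hand side is
$\bigl(w_3+(w_1+w_2)-w_1\bigr)w_3|3^\infty\rangle$.
\end{example}

\section{Combinatorial construction of steady state}\label{sec:comb}

\subsection{Combinatorial formula}
The set of multiline states is
\[
B({\bf m})=B_{\ell_n}\times\cdots\times B_{\ell_1},\qquad
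B_\ell=\{(x_1,\ldots,x_L)\in(\Z_{\ge0})^L\mid x_1+\cdots+x_L=\ell\}.
\]
In the next subsection we recall from \cite{KMO} a map
$\pi:B({\bf m})\to S({\bf m})$ and a weight $W$ on $B({\bf m})$.

\begin{theorem}[{\cite[Th.~4.1 and Lem.~3.2]{KMO}}]\label{th:W}
The steady state probability (\ref{P}) is
\[
{\mathbb P}(\bs)=\sum_{{\bf x}\in\pi^{-1}(\bs)}W({\bf x}).
\]
It is a homogeneous polynomial of degree $(n-1)(L-1)$ in $w_1,\ldots,w_n$ with
nonnegative integer coefficients, and
\[
\sum_{\bs\in S({\bf m})}{\mathbb P}(\bs)\big|_{w_1=\cdots=w_n=1}
=\#B({\bf m})=\prod_{a=1}^n\binom{L-1+\ell_a}{\ell_a}.
\]
\end{theorem}

\subsection{The maps $\pi$ and $W$}
Let $a\in[2,n]$, $\bmu\in S_{a-1}$ and $x\in B_{\ell_a}$. Place $x_i$ uncolored
dots in box $i$ for each $i\in\Z_L$. Treat the particles of $\bmu$ one at a
time, in weakly increasing order of species. A particle of species $b$ in
$\mu_{i+1}$ emits a line of color $b$. The line starts in box $i$ and visits
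the boxes $i,i-1,\ldots$ until it finds an uncolored dot. It ends there and
gives that dot the color $b$. When all particles have been treated, the $m_a$
remaining dots receive the color $a$.

The colors in the boxes form a configuration $\Phi_x(\bmu)\in S_a$. Let
$\eta_i=w_b$, where $b$ is the least color of a line passing from box $i+1$ to
box $i$, or $b=a$ if there is no such line. Put
\[
\varpi_x(\bmu)=w_a^{-1}\eta_1\cdots\eta_L .
\]
No line leaves a box containing a dot of color $a$. Hence some $\eta_i$ is
$w_a$, and $\varpi_x(\bmu)$ is a monomial of degree $L-1$.

For ${\bf x}=({\bf x}^n,\ldots,{\bf x}^1)\in B({\bf m})$, let
$\bs^{(1)}\in S_1$ have the occupation numbers ${\bf x}^1$, and let
$\bs^{(a)}=\Phi_{{\bf x}^a}(\bs^{(a-1)})$ for $a\in[2,n]$. Then
\[
\pi({\bf x})=\bs^{(n)},\qquad
W({\bf x})=\prod_{a=2}^n\varpi_{{\bf x}^a}(\bs^{(a-1)}).
\]

The next lemma is the correspondence between Fock vectors and lines used in
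\cite{KMO}. Its proof also shows that $\Phi_x$ and $\varpi_x$ do not depend on
the order chosen among particles of equal species, a fact which \cite{KMO}
takes from \cite{NY}.

\begin{lemma}\label{le:line}
Let $\bs\in S_a$, $\bmu\in S_{a-1}$ and $x=(|\sigma_1|,\ldots,|\sigma_L|)$.
Then
\[
T_a(\bs,\bmu)=w_a\,\varpi_x(\bmu)\,\theta\bigl(\bs=\Phi_x(\bmu)\bigr).
\]
\end{lemma}

\begin{proof}
We may take $a=n$. By (\ref{TR}), $T_n(\bs,\bmu)$ is the sum of
$\prod_iw_{\min q_i}$ over all arrays of queues $(q_i)_{i\in\Z_L}$ satisfying
\begin{equation}\label{flow}
\sigma_i+q_i=q_{i+1}+\mu_{i+1},\qquad \max\sigma_i\le\min q_i
\qquad(i\in\Z_L).
\end{equation}
Fix $\bmu$ and $x$, and regard (\ref{flow}) together with $|\sigma_i|=x_i$ as a
system for both $\bs$ and $(q_i)$.

Any run of the algorithm provides a solution. Take $\bs=\Phi_x(\bmu)$, and let
$q_i$ consist of the colors of the lines leaving box $i$, followed by
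$n^\infty$. The first condition holds because each line that enters or starts
in box $i$ either ends there or leaves. The second holds because a line of
color $b$ leaves a box only if all its dots already have colors $\le b$. Since
$w_{\min q_i}=\eta_{i-1}$, this solution has weight $w_n\varpi_x(\bmu)$.

It remains to see that there is no other solution. By (\ref{flow}), $\sigma_i$
consists of the lowest $x_i$ letters of $q_{i+1}+\mu_{i+1}$, so it suffices to
determine the queues. Fix $b<n$, and let $Q_i$ and $M_i$ be the numbers of
letters $\le b$ in $q_i$ and $\mu_i$. They obey Lindley's recursion \cite{Li}
\[
Q_i=\max(Q_{i+1}+M_{i+1}-x_i,\,0).
\]
Some $Q_i$ vanishes, for otherwise summing over $i$ would give
$\ell_b=\ell_n$. If $Q'$ comes from a second solution, then $Q_i\le Q'_i$ at
that site. The recursion is monotone, so this inequality propagates around the
ring. By symmetry $Q=Q'$. As $b<n$ was arbitrary, the queues agree.
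\end{proof}

\begin{proof}[Proof of Theorem \ref{th:W}]
Expand (\ref{prod}) as a sum over sequences
$\bs^{(1)},\ldots,\bs^{(n)}=\bs$ with $\bs^{(a)}\in S_a$, and let ${\bf x}^a$
be the array of pile sizes of $\bs^{(a)}$. By Lemma \ref{le:line}, a term is
nonzero exactly when $\bs^{(a)}=\Phi_{{\bf x}^a}(\bs^{(a-1)})$ for all
$a\in[2,n]$. The nonzero terms thus correspond bijectively to the elements
${\bf x}\in\pi^{-1}(\bs)$, and each contributes $W({\bf x})$. The other
assertions follow because $W({\bf x})$ is a product of $n-1$ monomials of
degree $L-1$.
\end{proof}

\begin{example}
Take the data of \cite[Sec.~4.2]{KMO}, namely $a=4$,
$\bmu=(\emptyset,13,2,3,\emptyset,12,11)$ and $x=(0,2,1,2,0,1,3)$. With the
tails $4^\infty$ suppressed, the solution of (\ref{flow}) is
\[
(q_1,\ldots,q_7)=(13,\emptyset,3,2,112,1,\emptyset),\qquad
\bs=(\emptyset,23,2,11,\emptyset,1,134).
\]
Hence $T_4(\bs,\bmu)=w_1^3w_2w_3w_4^2$ and $\varpi_x(\bmu)=w_1^3w_2w_3w_4$, in
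agreement with the value found there.
\end{example}

\section{Discussion}\label{sec:d}

The generalized hat relation was not needed above, but Proposition
\ref{pr:cut} proves it as well. Write (\ref{H}) as $\sum_ih_{i,i+1}$, where
\[
h|\alpha,\beta\rangle
=\sum_{\gamma,\delta}h^{\gamma,\delta}_{\alpha,\beta}|\gamma,\delta\rangle
=\sum_{\delta+\rho=\beta}c(\delta,\rho)|\alpha+\rho,\delta\rangle
-g(\beta)|\alpha,\beta\rangle,
\]
and let $\overline h$ be the same matrix for $n-1$ species. In our notation the
hat operator of \cite{KMO} is
$\hat A_{\mu,\alpha}=P_\mu(C_\emptyset+g(\alpha))C_\alpha$. Multiply
(\ref{exch}) by $P_\mu$ on the left and by $C_\beta$ on the right, and apply
(\ref{assoc}) to the terms with $\rho\ne\emptyset$ in the first sum. After
rearrangement the result is
\[
\sum_{\gamma,\delta}h^{\alpha,\beta}_{\gamma,\delta}A_{\mu,\gamma}A_{\nu,\delta}
-\sum_{\kappa,\lambda}\overline h^{\,\kappa,\lambda}_{\mu,\nu}
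A_{\kappa,\alpha}A_{\lambda,\beta}
=\hat A_{\mu,\alpha}A_{\nu,\beta}-A_{\mu,\alpha}\hat A_{\nu,\beta},
\]
which is \cite[Prop.~3.3]{KMO}. This also accounts for the form of $\hat A$.
The term $C_\emptyset$ comes from two cuts made at the same position, and
$g(\alpha)$ is the total weight of the cuts below that position.

\end{document}
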